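\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ara}{\operatorname{ara}}
\newcommand{\alt}{\mathrm{alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The set-theoretic Hartshorne conjecture]{Failure of the set-theoretic analogue of Hartshorne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subvariety of codimension $c$ in $\PP^n$ is locally a set-theoretic complete intersection if near each point it is the zero set of $c$ functions. Barth's theorem holds for such varieties, and the analogue of Hartshorne's conjecture predicts that for $n\gg c$ they are intersections of $c$ hypersurfaces. For every $c\ge2$ and every $n\ge2c$ we construct an irreducible one which needs at least $2c-1$ hypersurfaces and for which the range in Barth's theorem is optimal. We also prove a Babylonian tower theorem for this class of varieties. Our examples show that it has no version independent of the degree.

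2020 Mathematics Subject Classification, Primary 14M07, 14M10 (Secondary 13D45, 14H60).
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{Babylonian tower} of codimension $c$ is a chain
\begin{equation}\label{tower}
Y^{(n)}\subset Y^{(n+1)}\subset Y^{(n+2)}\subset\dots,\qquad Y^{(m)}\subset\PP^m,
\end{equation}
of irreducible subvarieties of codimension $c$ and of equal degree, each of which is a hyperplane section of the next. An infinite tower of smooth varieties consists of complete intersections, \cite{BV}, \cite{H}, \cite{T}. The companion statement for vector bundles is the theorem of Barth, Van de Ven, Tyurin and Sato that bundles of finite rank on $\PP^\infty$ split, \cite{BV}, \cite{T}, \cite{S}. Donin, Penkov and Tikhomirov have studied the same question on linear and twisted ind-Grassmannians, \cite{DP}, \cite{PT1}, \cite{PT2}. Behind this subject stands the expectation that the infinite tower is superfluous, and that a single variety of large enough dimension is already rigid. Its precise form is Hartshorne's conjecture \cite{H}: a smooth $Y\subset\PP^n$ of codimension $c$ is a complete intersection if $n>3c$.

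Apart from tower theorems, the main evidence for the conjecture is Barth's theorem \cite{B}, according to which
\begin{equation}\label{barth}
H^i(\PP^n,\CC)\to H^i(Y,\CC)\quad\text{is bijective for } i\le n-2c.
\end{equation}
Smoothness is not needed here. It suffices that $Y$ be \emph{locally a set-theoretic complete intersection}, see \cite{O}, \cite{Ly} and the more recent papers \cite{Bo}, \cite{AB}. For an intersection of $c$ hypersurfaces, the Lefschetz theorem gives bijectivity in the larger range $i<n-c$. The classical varieties for which (\ref{barth}) is optimal, such as $\PP^1\times\PP^c\subset\PP^{2c+1}$, $G(2,5)\subset\PP^9$ and the spinor variety in $\PP^{15}$, all have $n\le3c$. We know of no complex example in the literature with $c\geq 2$ and $n>3c$. (Cones over the classical examples do not qualify, as they violate the local condition at the vertex.)

This leads to the set-theoretic analogue of Hartshorne's conjecture. Suppose that $Y$ is locally a set-theoretic complete intersection and that $n$ is large compared with $c$. Is $Y$ an intersection of $c$ hypersurfaces? Does it at least satisfy the Lefschetz theorem?

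We show that the answer to both questions is negative, however large $n$ is. \emph{For all $c\ge2$ and $n\ge2c$ there is an irreducible $Y\subset\PP^n$ of codimension $c$ which is locally a set-theoretic complete intersection, for which bijectivity fails in degree $n-2c+1$, and which cannot be defined by fewer than $2c-1$ equations.} The last statement holds even for the analytic germ of the affine cone over $Y$ at its vertex. This is Theorem \ref{main}, and Theorem \ref{charp} is a version in positive characteristic.

On the other hand, if the degree of a locally set-theoretic complete intersection is fixed and $n$ is large, then the germ of its cone is defined by $c$ equations (Theorem \ref{bounded}). Thus both kinds of evidence for Hartshorne's conjecture are present in the set-theoretic setting, while the conjecture itself is false there. In particular, no argument which uses only the local number of set-theoretic equations can extend the range in (\ref{barth}), for any $n\ge2c\ge4$.

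Our examples are simple to describe. We regard $\PP^n$ as the projective space of sections of a rank two bundle on an elliptic curve, and $Y$ consists of the sections with at least $c$ zeros. Locally, a section can be replaced by two polynomials in one variable, and the existence of $c$ common roots is expressed by $c$ determinants. Globally, a product of classes in $H^1$ of the curve, taken over the zeros of the most degenerate sections, survives in the cohomology of $Y$.

The varieties $Y$ are multiple point loci of the kind studied in \cite{KLU}. We compute with the alternating resolution of Goryunov and Mond \cite{GoM}, and we bound the number of equations by the topology of the complement, as in \cite{BS}. The proof of the tower theorem follows the idea of Erman, Sam and Snowden \cite{ESS} of bringing the methods of \cite{AH} to bear on Hartshorne's conjecture.

The limitation of the construction is that $Y$ is not normal for $n>2c$, and that its local equations define only a set. We make no claim about Hartshorne's conjecture for smooth varieties or for vector bundles.

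\section{Notation and Conventions}\label{sec2}

Except in Theorem \ref{charp} we work over $\CC$, and $H^i(X)$, $H^i_c(X)$ denote cohomology with coefficients in $\CC$ in the classical topology. For a representation $M$ of a symmetric group, $M^\alt$ is the summand on which the group acts by the sign character.

A closed subset $Y$ of pure codimension $c$ in a smooth variety $X$ is \emph{locally a set-theoretic complete intersection} if $X$ is covered by Zariski open sets in each of which $Y$ is the zero set of $c$ regular functions. For $Y\subset\PP^n$, we write $\ara(Y)$ for the least number of hypersurfaces whose intersection is $Y$, and $\hat Y\subset\CC^{n+1}$ for the affine cone. By $\ara_0(Y)$ we denote the least number of germs of holomorphic functions at $0$ whose zero set is the germ of $\hat Y$. Clearly
$$c\le\ara_0(Y)\le\ara(Y).$$

By the Andreotti--Frankel theorem and Poincar\'e duality, a Stein manifold of dimension $m$ has $H^i=0$ for $i>m$ and $H^i_c=0$ for $i<m$. By Mayer--Vietoris, if an $m$-dimensional manifold $W$ is a union of $r$ Stein open subsets, then
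\begin{equation}\label{stein}
H^i(W)=0\quad\text{for } i\ge m+r.
\end{equation}

If $C$ is a smooth curve, $C^{(j)}$ is the variety of effective divisors of degree $j$ on $C$. We call a rank two bundle $E$ on an elliptic curve \emph{admissible} if it is either stable of odd degree, or a direct sum of two non-isomorphic line bundles of equal degree. Admissible bundles exist in every degree \cite{At}, and they stay admissible after tensoring with a line bundle. As they are semistable, Serre duality and Riemann--Roch give
\begin{equation}\label{h0}
h^0(E)=\deg E\ \text{ if }\deg E>0,\qquad h^0(E)=0\ \text{ if }\deg E<0.
\end{equation}

\section{Local equations for multiple point loci}\label{sec3}

This section is devoted to the following theorem.

\begin{theorem}\label{local}
Let $X$ be a smooth variety and $C$ a smooth curve. Let $Z\subset X\times C$ be a closed subscheme which is finite over $X$ and whose ideal is locally generated by two elements. Denote by $\mu(x)$ the length of the fiber $Z_x$. Then, for each $c\ge1$, the set $\{x\in X\mid\mu(x)\ge c\}$ is Zariski locally the zero set of $c$ regular functions.
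\end{theorem}

\begin{proof}
Fix $x_0\in X$ and put $\mu=\mu(x_0)$. By semicontinuity we may assume that $\mu\ge c$. Choose an affine open set $C^0\subset C$ containing the points of $Z_{x_0}$, and a regular function $t$ on $C^0$ which is \'etale at these points and takes distinct values at them. After shrinking $X$ we have $Z\subset X\times C^0$.

Let $(A,\mathfrak m)$ be the local ring of $X$ at $x_0$, and let $B$ be the finite $A$-algebra corresponding to $Z$. By the choice of $t$, the elements $1,t,\dots,t^{\mu-1}$ form a basis of $B/\mathfrak mB$. By Nakayama's lemma they generate the $A$-module $B$. Hence $B=A[t]/J$, where $J$ contains a monic polynomial $a$ of degree $\mu$. The image of $J$ in $\CC[t]$ is generated by the reduction $\bar a$ of $a$.

We claim that $J=(a,b)$ for some $b\in A[t]$. The ring $A[t]/(a)$ is semilocal, and its maximal ideals are the images of the ideals $\mathfrak n=(\mathfrak m,t-t(p))$, $p\in Z_{x_0}$. Since $t$ is \'etale at $p$, the completion of $A[t]$ at $\mathfrak n$ is the completed local ring of $X\times C$ at $(x_0,p)$. In this ring $J$ generates the ideal of $Z$. Therefore $\dim J/\mathfrak nJ\le2$. Moreover $a\notin\mathfrak nJ$, because the image of $\mathfrak nJ$ in $\CC[t]$ is generated by $(t-t(p))\bar a$. So the ideal $J/(a)$ of $A[t]/(a)$ is locally principal. In a semilocal ring such an ideal is principal, and the claim follows.

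The isomorphism $B\simeq A[t]/(a,b)$ extends to a Zariski neighbourhood of $x_0$. For $x$ in this neighbourhood we get $\mu(x)=\deg\gcd(a_x,b_x)$. It remains to apply Lemma \ref{kronecker} below.
\end{proof}

The lemma we used is classical and goes back to Kronecker. Let $a\in\CC[t]$ be monic of degree $\mu$ and let $b\in\CC[t]$. For $i\ge0$, denote by $h_i$ the coefficient of $t^{-i-1}$ in the expansion of $b/a$ at infinity, and put
$$\Delta_j=\det(h_{u+v})_{0\le u,v<j}.$$
Since $a$ is monic, $\Delta_j$ is a polynomial in the coefficients of $a$ and $b$.

\begin{lemma}\label{kronecker}
For $1\le c\le\mu$, one has $\deg\gcd(a,b)\ge c$ if and only if
$$\Delta_\mu=\Delta_{\mu-1}=\dots=\Delta_{\mu-c+1}=0.$$
\end{lemma}

\begin{proof}
Put $a'=a/\gcd(a,b)$ and $r=\deg a'$. Consider the symmetric bilinear form on $\CC[t]$ which sends $(f,g)$ to the coefficient of $t^{-1}$ in $fgb/a$. Then $\Delta_j$ is the Gram determinant of $1,t,\dots,t^{j-1}$. The kernel of the form consists of those $f$ for which $fb/a$ is a polynomial, so it is the ideal $(a')$. Hence $\Delta_j=0$ for $j>r$, and $\Delta_r\ne0$ if $r\ge1$. Thus the stated equations hold exactly when $r\le\mu-c$.
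\end{proof}

\section{Construction of special subvarieties in $\PP^n$}\label{sec4}

Fix an elliptic curve $C$ and an admissible bundle $E$ of degree $n+1$ on it, where $n\ge2$. By (\ref{h0}), the space $P$ of lines in $H^0(E)$ is isomorphic to $\PP^n$. For $s\in P$, let $D(s)$ be the zero scheme of $s$. It is an effective, possibly zero, divisor on $C$. For $j\ge0$ we set
$$
Y_j=Y_j(E)=\{s\in P\mid\deg D(s)\ge j\},\qquad U_j=P\smallsetminus Y_j,\qquad S_j=Y_j\smallsetminus Y_{j+1}.
$$
We also need the incidence variety
$$Z_j=\{(D,s)\in C^{(j)}\times P\mid D\le D(s)\}.$$
The projection $Z_j\to P$ is finite and its image is $Y_j$. The fiber of $Z_j$ over $D\in C^{(j)}$ is the space of lines in $H^0(E(-D))$, and $E(-D)$ is admissible of degree $n+1-2j$. Hence, for $2j\le n$, the variety $Z_j$ is a $\PP^{n-2j}$-bundle over $C^{(j)}$.

\begin{proposition}\label{lstci}
If $c\ge1$ and $n\ge2c$, then $Y_c$ is irreducible of codimension $c$ in $P$ and is locally a set-theoretic complete intersection.
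\end{proposition}

\begin{proof}
The variety $Z_c$ is irreducible of dimension $n-c$, hence so is $Y_c$. For the second assertion, apply Theorem \ref{local} to the zero scheme $Z\subset P\times C$ of the universal section of $\OO_P(1)\boxtimes E$. Its fiber over $s$ is $D(s)$.
\end{proof}

Next we reduce the cohomology of $U_c$ to that of one stratum. Let $Z_j^\circ\subset Z_j$ be the open subset where $D=D(s)$. It is the full preimage of $S_j$, so the map $Z_j^\circ\to S_j$ is finite and bijective. We use it to identify $Z_j^\circ$ with $S_j$ as topological spaces.

\begin{proposition}\label{reduction}
Let $c\ge2$, $n\ge2c$ and $N=n-2c+2$. Then $H^i_c(U_c)=0$ for $i<N$, and
$$H^N_c(U_c)\simeq H^N_c(S_{c-1}).$$
\end{proposition}

\begin{proof}
Let $0\le j\le c-1$, so that $n-2j\ge2$. The fiber of $Z_j^\circ\to C^{(j)}$ over $D$ is the complement of $Y_1(E(-D))$ in $\PP^{n-2j}$. By Proposition \ref{lstci}, $Y_1(E(-D))$ is a hypersurface. So all fibers are smooth affine varieties of dimension $n-2j$, and the Leray spectral sequence with compact supports gives
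\begin{equation}\label{strata}
H^i_c(S_j)=0\quad\text{for } i<n-2j.
\end{equation}
The set $S_j$ is closed in $U_{j+1}$, and its complement is $U_j$. The resulting long exact sequences and (\ref{strata}) show that $H^i_c(U_c)=0$ for $i<N$, and that $H^i_c(U_{c-1})=0$ for $i<N+2$. Thus the outer terms of the exact sequence
$$H^N_c(U_{c-1})\to H^N_c(U_c)\to H^N_c(S_{c-1})\to H^{N+1}_c(U_{c-1})$$
vanish.
\end{proof}

\section{Construction of a special cohomology class}\label{sec5}

We keep the notation of Section \ref{sec4} and show that the bound (\ref{strata}) is attained.

\begin{theorem}\label{class}
Let $j\ge0$ and $N=n-2j\ge2$. Then $H^N_c(S_j)\ne0$.
\end{theorem}

Put $m=\lfloor N/2\rfloor$ and $k=\lceil N/2\rceil$, so that $m+k=N$. For $i\ge0$ consider the reduced projective scheme
$$T_i=\{(D,p_1,\dots,p_i,s)\in C^{(j)}\times C^i\times P\mid D+p_1+\dots+p_i\le D(s)\}.$$
We have $T_0=Z_j$, and the projections $\nu_i:T_i\to T_0$ are finite. The symmetric group acts on $T_i$ by permuting $p_1,\dots,p_i$. Fix a divisor $D_0\in C^{(j)}$ and let $F_i\subset T_i$ be the reduced fiber over $D_0$.

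The bundle $E(-D-p_1-\dots-p_i)$ has degree $N+1-2i$. Therefore (\ref{h0}) shows that $T_i$ is empty for $i>k$, and that $F_i$ is a $\PP^{N-2i}$-bundle over $C^i$ for $i\le m$. In particular,
\begin{equation}\label{Fi}
H^q(F_i,\OO)\simeq H^q(C^i,\OO)\quad\text{for } i\le m.
\end{equation}

We define two complexes of sheaves on $T_0$ in the classical topology. Their terms are
$$\cA^i=(\nu_{i*}\CC_{T_i})^\alt,\qquad\cB^i=(\nu_{i*}\OO_{F_i})^\alt,\qquad 0\le i\le k,$$
where $\OO_{F_i}$ is the sheaf of holomorphic functions. In both cases the differential is
$$(\delta f)(D,p_1,\dots,p_{i+1},s)=\sum_{u=1}^{i+1}(-1)^{u-1}f(D,p_1,\dots,\widehat{p_u},\dots,p_{i+1},s).$$
Restriction of functions gives a morphism of complexes $\cA^\bullet\to\cB^\bullet$. As $\nu_i$ is finite, we have $H^q(\cA^i)=H^q(T_i)^\alt$ and $H^q(\cB^i)=H^q(F_i,\OO)^\alt$. The inclusions of the last terms of the two complexes yield a commutative diagram
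\begin{equation}\label{square}
\begin{array}{ccc}
H^m(T_k)^\alt&\longrightarrow&\mathbb H^N(\cA^\bullet)\\[2pt]
{\scriptstyle\rho}\big\downarrow&&\big\downarrow\\[2pt]
H^m(F_k,\OO)^\alt&\overset{\beta}{\longrightarrow}&\mathbb H^N(\cB^\bullet).
\end{array}
\end{equation}
We study this diagram in three lemmas.

\begin{lemma}\label{resolution}
$\mathbb H^N(\cA^\bullet)\simeq H^N_c(S_j)$.
\end{lemma}

\begin{proof}
Let $(D,s)\in T_0$, and let $r$ be the number of distinct points of $D(s)-D$. The stalk of $\cA^i$ at $(D,s)$ is the space of alternating functions on the set of tuples $(p_1,\dots,p_i)$ with $\sum p_u\le D(s)-D$. Such a function vanishes on tuples with a repetition, and every tuple of distinct points of $D(s)-D$ occurs in this set. So the stalk is $\Lambda^i\CC^r$, and $\delta$ is exterior multiplication by $(1,\dots,1)$.

This complex is exact if $r>0$. If $r=0$, it consists of $\CC$ in degree $0$. Hence $\cA^\bullet$ is a resolution of the extension by zero of the constant sheaf on $Z_j^\circ$. As $T_0$ is compact, the lemma follows.
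\end{proof}

\begin{lemma}\label{kernel}
The map $\beta$ is injective if $N$ is even, and $\dim\ker\beta\le1$ if $N$ is odd.
\end{lemma}

\begin{proof}
Let $\cB^{<k}$ be the quotient of $\cB^\bullet$ by its last term. Then $\ker\beta$ is a quotient of $\mathbb H^{N-1}(\cB^{<k})$. Since $k-1\le m$, we obtain from (\ref{Fi}) that
$$\dim\ker\beta\le\sum_{i=0}^{k-1}h^{N-1-i}(C^i,\OO)=\sum_{i=0}^{k-1}\binom{i}{N-1-i}.$$
A summand is nonzero only if $2i\ge N-1$. For $N=2m$ there is no such summand. For $N=2m+1$ the only one has $i=m$ and is equal to $1$.
\end{proof}

\begin{lemma}\label{image}
The map $\rho$ has rank $1$ if $N$ is even, and rank $2$ if $N$ is odd.
\end{lemma}

\begin{proof}
Let $N=2m$. Then $k=m$ and $F_k=C^m$. The space $H^m(F_k,\OO)$ is the top exterior power of the permutation representation $H^1(C^m,\OO)$. It is therefore one-dimensional and equal to its alternating part. By Hodge theory the map $H^m(C^m)\to H^m(F_k,\OO)$ is surjective. It factors through $H^m(T_k)$ by means of the projection $T_k\to C^m$. Taking alternating parts, we see that $\rho$ is surjective.

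Let $N=2m+1$, so that $k=m+1$. Then $n$ is odd and $E=L_1\oplus L_2$, where $L_1\not\simeq L_2$ and $\deg L_1=\deg L_2=j+k$. The bundle $E(-D-p_1-\dots-p_k)$ has a nonzero section exactly when $D+\sum p_u$ belongs to $|L_1|$ or to $|L_2|$. The two cases exclude each other, and in each of them the section is unique up to a scalar. This gives decompositions
$$T_k=T^{(1)}\sqcup T^{(2)},\qquad F_k=F^{(1)}\sqcup F^{(2)}$$
into open and closed subsets which are stable under permutations.

Each $F^{(v)}$ projects isomorphically onto a fiber of the addition map $C^{m+1}\to C$, which is a translate of an abelian subvariety of dimension $m$. Thus $H^1(F^{(v)},\OO)$ is the quotient of the permutation representation $H^1(C^{m+1},\OO)$ by its invariant line. Its top exterior power $H^m(F^{(v)},\OO)$ is the sign representation, and it is spanned by the image of a class in $H^m(C^{m+1})$. We pull this class back to $T^{(v)}$ and extend it by zero to the other part of $T_k$. Doing this for $v=1,2$ shows that $H^m(T_k)$ surjects onto the two-dimensional space $H^m(F_k,\OO)=H^m(F_k,\OO)^\alt$. Hence $\rho$ is surjective in this case too.
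\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Lemmas \ref{kernel} and \ref{image} imply that $\beta\circ\rho\ne0$. By (\ref{square}) we get $\mathbb H^N(\cA^\bullet)\ne0$, and we conclude by Lemma \ref{resolution}.
\end{proof}

\section{A tower theorem}\label{sec6}

Before collecting our results, we show that locally set-theoretic complete intersections of bounded degree behave as the classical tower theorems suggest.

\begin{theorem}\label{bounded}
For all $c,d\ge1$ there is an integer $n(c,d)$ with the following property. Let $n\ge n(c,d)$, and let $Y\subset\PP^n$ be irreducible of codimension $c$ and degree $d$. If $Y$ is locally a set-theoretic complete intersection, then $\ara_0(Y)=c$.
\end{theorem}

\begin{proof}
The set $Y$ is cut out by forms of degree $d$, as one sees by projecting it onto hypersurfaces. So $\hat Y$ is an irreducible component of the zero set of $c$ general forms $f_1,\dots,f_c$ of degree $d$ vanishing on $Y$.

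We use the theorem of Ananyan and Hochster \cite[Corollary B]{AH}. It provides a bound $n(c,d)$, independent of $n$, and forms $g_1,\dots,g_r$ of positive degree with $r\le n(c,d)$, such that $f_1,\dots,f_c\in\CC[g_1,\dots,g_r]$, and such that $g_1,\dots,g_r$ is a regular sequence generating a prime ideal.

The morphism $g=(g_1,\dots,g_r):\CC^{n+1}\to\CC^r$ is flat and surjective. The coordinate ring of any of its fibers, filtered by degree, has the domain $\CC[x_0,\dots,x_n]/(g_1,\dots,g_r)$ as its associated graded ring. So all fibers are irreducible, and hence preimages of irreducible closed sets are irreducible. The zero set of $f_1,\dots,f_c$ is the preimage of a closed subset of $\CC^r$, so the same is true of each of its components. Thus $\hat Y=g^{-1}(K)$ for some closed set $K\subset\CC^r$.

Since $n\ge r$, the reduced scheme $g^{-1}(0)$ has positive dimension and contains a smooth point $z\ne0$. The map $g$ is a submersion at $z$. Let $\sigma:(\CC^r,0)\to(\CC^{n+1},z)$ be the germ of a holomorphic section of $g$. By assumption, $\hat Y$ is defined near $z$ by $c$ functions $\varphi_1,\dots,\varphi_c$. For $x$ near $0$ we have
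$$x\in\hat Y\iff g(x)\in K\iff\sigma(g(x))\in\hat Y.$$
Hence the $c$ functions $\varphi_i\circ\sigma\circ g$ define the germ of $\hat Y$ at $0$.
\end{proof}

As $\ara_0$ does not increase on passing to a linear section, we obtain the following corollary.

\begin{corollary}\label{infinite}
If all members of an infinite tower (\ref{tower}) are locally set-theoretic complete intersections, then $\ara_0(Y^{(m)})=c$ for all $m$.
\end{corollary}

\section{Main result}\label{sec7}

\begin{theorem}\label{main}
Let $c\ge2$ and $n\ge2c$. Let $E$ be an admissible bundle of degree $n+1$ on an elliptic curve, and let $Y=Y_c(E)\subset\PP^n$. Then the following statements hold.

(i) $Y$ is irreducible of codimension $c$ and is locally a set-theoretic complete intersection.

(ii) The restriction $H^i(\PP^n)\to H^i(Y)$ is bijective for $i\le n-2c$, and is not surjective for $i=n-2c+1$.

(iii) $H^{n+2c-2}(\PP^n\smallsetminus Y)\ne0$, and the coherent cohomological dimension of $\PP^n\smallsetminus Y$ is at least $2c-2$.

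(iv) $\ara(Y)\ge\ara_0(Y)\ge2c-1$. In particular, $Y$ is not a set-theoretic complete intersection.

(v) $Y$ is not a hyperplane section of any locally set-theoretic complete intersection of codimension $c$ in $\PP^{n+1}$.
\end{theorem}

\begin{proof}
Statement (i) is Proposition \ref{lstci}. Put $U=\PP^n\smallsetminus Y$ and $N=n-2c+2$. Proposition \ref{reduction} and Theorem \ref{class} for $j=c-1$ give
\begin{equation}\label{key}
H^i_c(U)=0\ \text{ for } i<N,\qquad H^N_c(U)\ne0.
\end{equation}

(ii) Consider the exact sequence
$$H^i_c(U)\to H^i(\PP^n)\to H^i(Y)\to H^{i+1}_c(U)\to H^{i+1}(\PP^n)\to H^{i+1}(Y).$$
For $i\le N-2$ the restriction in degree $i$ is bijective by (\ref{key}). For $i=N-1$ the last arrow is injective, because $N\le2\dim Y$. So the cokernel of the restriction in degree $N-1$ is $H^N_c(U)\ne0$.

(iii) By Poincar\'e duality, (\ref{key}) means that $H^{n+2c-2}(U)\ne0$ and that all higher cohomology of $U$ vanishes. By Grothendieck's algebraic de Rham theorem, the Zariski cohomology $H^q(U,\Omega^p_U)$ is nonzero for some $p,q$ with $p+q=n+2c-2$. As $p\le n$, we have $q\ge2c-2$.

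(iv) The set $\hat U=\CC^{n+1}\smallsetminus\hat Y$ is a $\CC^*$-bundle over $U$. The Gysin sequence gives
$$H^{n+2c-1}(\hat U)\simeq H^{n+2c-2}(U)\ne0.$$
Suppose that $r$ holomorphic functions define $\hat Y$ in a ball $B$ centered at $0$. Then $B\cap\hat U$ is a union of $r$ Stein open sets of dimension $n+1$. It is homotopy equivalent to $\hat U$, because $\hat Y$ is a cone. Now (\ref{stein}) yields $n+2c-1<n+1+r$, that is, $r\ge2c-1$.

(v) Suppose that $Y$ is a hyperplane section of such a variety $Y'$. We use two known theorems on locally set-theoretic complete intersections, see \cite{O}, \cite{Ly}, \cite{Bo}. By the Barth theorem (\ref{barth}), the map $H^i(\PP^{n+1})\to H^i(Y')$ is bijective for $i\le n+1-2c$. By the weak Lefschetz theorem, the map $H^i(Y')\to H^i(Y)$ is bijective for $i<\dim Y=n-c$. Since $c\ge2$, both apply to $i=n-2c+1$. This contradicts (ii).
\end{proof}

The general linear sections of $Y$ of positive dimension form a finite tower ending at $Y$. So parts (iv) and (v) have the following consequence, which should be compared with Corollary \ref{infinite}.

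\begin{corollary}
Let $c\ge2$. The bound $n(c,d)$ in Theorem \ref{bounded} cannot be chosen independently of $d$. There are finite towers of locally set-theoretic complete intersections of codimension $c$, of arbitrarily great height, which cannot be continued within this class.
\end{corollary}

The construction also works in positive characteristic.

\begin{theorem}\label{charp}
Let $\mathbf k$ be an algebraically closed field of characteristic $p>0$, let $\ell\ne p$ be a prime, and let $c\ge2$, $n\ge2c$. There is a subvariety $Y\subset\PP^n_{\mathbf k}$ which satisfies (i), satisfies (ii) for cohomology with coefficients in $\overline{\mathbb Q}_\ell$, and has $\ara(Y)\ge2c-1$.
\end{theorem}

\begin{proof}
Take $C$ ordinary, and choose $C$, $E$, $D_0$, as well as $L_1$, $L_2$ if $n$ is odd, to be defined over a finite field. Sections \ref{sec3} and \ref{sec4} and Lemma \ref{resolution} remain valid for \'etale cohomology, with Artin's vanishing theorem in place of that of Andreotti and Frankel.

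In Section \ref{sec5}, redefine $\cB^\bullet$ to be the restriction of $\cA^\bullet$ to $F_0$. Fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\overline{\mathbb Q}_p$. Replace each cohomology group in (\ref{square}) by its unit root part, that is, by the sum of those generalized eigenspaces of the geometric Frobenius whose eigenvalues are $p$-adic units. This operation is exact.

As $C$ is ordinary, the unit root part of $H^1(C^i)$ is the permutation representation of dimension $i$. The unit root part of $H^q$ of a projective bundle over $C^i$ is the $q$-th exterior power of this representation. Similarly, the unit root part of $H^m(F^{(v)})$ is the sign representation, and it comes from $H^m(C^{m+1})$. These are the only properties of the groups $H^q(F_i,\OO)$ used in Lemmas \ref{kernel} and \ref{image}. Hence (\ref{key}) holds, and (ii) follows as before.

Finally, if $Y$ is an intersection of $r$ hypersurfaces, then $U$ is a union of $r$ affine open sets. So $H^i(U)=0$ for $i\ge n+r$, and $H^{n+2c-2}(U)\ne0$ forces $r\ge2c-1$.
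\end{proof}

We end with the first members of the series for $c=2$ over $\CC$. For $n=4$, the surface $Y$ is the image of $C^{(2)}$. It is the elliptic quintic scroll, and Theorem \ref{main}(ii) records its irregularity. For $n=5$, the threefold $Y$ is the image of a $\PP^1$-bundle over $C^{(2)}$, and it is singular along the two planes $|L_1|$ and $|L_2|$. For $n=6$, the fourfold $Y$ is the image of a $\PP^2$-bundle over $C^{(2)}$. It is singular along the image of $C^{(3)}$, and $H^3(Y)\ne0$. From $n=7$ on, the series lies in the range $n>3c$ of Hartshorne's conjecture.

\end{document}
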